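\documentclass[11pt,leqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{org-not}{Organization and Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Lgp}{\mathcal{L}_\mathrm{gp}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\Zent}{Z}
\DeclareMathOperator{\Cen}{C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Axiomatizing rank and dimension]{A short proof that rank and
  dimension \\ of pro-$\pi$ groups are finitely axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\pi$ be a finite set of primes.  Conte and Klopsch proved that
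  one $\exists\forall\exists$-sentence in the language of groups can
  prescribe the Pr\"ufer rank of a pro-$\pi$ group together with the
  ranks and dimensions of its Sylow subgroups.

  We give a short proof of their theorem.  Beyond textbook material it
  uses only the finiteness of the number of simple $\pi$-groups; the
  theorems of Lucchini and of H\'ethelyi and L\'evai are no longer
  needed.  The resulting sentences are simpler as well: upper bounds
  for the invariants are expressed by $\forall\exists$-sentences.
\end{abstract}

\maketitle

\section{Introduction}

Nies, Segal and Tent~\cite{NiSeTe21} studied how much a single
sentence in the first-order language $\Lgp$ of groups can say about a
profinite group~$G$.  One of the invariants they considered is the
(Pr\"ufer) rank
\[
  \rk(G) = \sup \{ \dd(H) \mid H \le_\mathrm{c} G \}
  = \sup \{ \rk(G/N) \mid N \trianglelefteq_\mathrm{o} G \},
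\]
where $\dd(H)$ is the least number of topological generators of~$H$.
For pro-$p$ groups they found sentences which determine the rank up to
a logarithmic factor \cite[Proposition~5.1]{NiSeTe21}.

Conte and Klopsch~\cite{CoKl24} then obtained an exact result for
pro-$\pi$ groups, where $\pi$ is any finite set of primes.  Write
$\rk_p(G)$ for the rank of a Sylow pro-$p$ subgroup of $G$ and, when
this is finite, $\dim_p(G)$ for the dimension of that subgroup as a
$p$-adic analytic group.

\begin{teor}[Conte and Klopsch] \label{thm:main}
  Fix a finite set of primes $\pi$, a positive integer $r$ and numbers
  $r_p, d_p \in \{0,\ldots,r\}$ for $p \in \pi$.  There is an
  $\exists\forall\exists$-sentence $\sigma$ in $\Lgp$ for which the
  following conditions on a pro-$\pi$ group $G$ are equivalent:
  \begin{enumerate}
  \item[(i)] $\rk(G) = r$, and $\rk_p(G) = r_p$, $\dim_p(G) = d_p$ for
    all $p \in \pi$.
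  \item[(ii)] $G \models \sigma$.
  \end{enumerate}
  The same is true if the requirements on the $\dim_p(G)$, or those on
  the $\rk_p(G)$, are left out of~\textup{(i)}.
\end{teor}

This statement comprises Theorems~1.1 and~1.2 of~\cite{CoKl24}.  Our
purpose is to give a simpler proof of it.  We work with upper bounds
instead of exact values, which also saves one block of quantifiers.

\begin{teor} \label{thm:bounds}
  Fix a finite set of primes $\pi$ and integers $r \ge 1$, $s \ge 0$.
  Let $\iota$ be one of the invariants $\rk$, $\rk_p$, $\dim_p$, where
  $p \in \pi$.  There is an $\forall\exists$-sentence
  $\lambda_{\iota,s}$ in $\Lgp$ for which the following conditions on
  a pro-$\pi$ group $G$ are equivalent:
  \begin{enumerate}
  \item[(i)] $\rk(G) \le r$ and $\iota(G) \le s$.
  \item[(ii)] $G \models \lambda_{\iota,s}$.
  \end{enumerate}
\end{teor}

Theorem~\ref{thm:main} follows at once.  The sentence
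$\lambda_{\iota,s} \land \neg\lambda_{\iota,s-1}$, with the second
term omitted if $s=0$, says that $\rk(G) \le r$ and $\iota(G) = s$.  A
finite conjunction of such sentences is equivalent to the conjunction
of one $\forall\exists$-sentence and one $\exists\forall$-sentence,
and hence to an $\exists\forall\exists$-sentence.

\smallskip

The overall plan is that of Conte and Klopsch: define an open
pronilpotent subgroup with powerful Sylow subgroups, read off the
ranks from a quotient of bounded order, and obtain the dimensions by
counting elements of order~$p$.  Each of the three parts becomes
simpler.

The main difficulty is to see the rank in a quotient of bounded order.
In \cite[Theorem~2.1]{CoKl24} this is done first for $\rk_p$, by
adjoining $p$th roots to a largest $p$-subgroup that attains the
$p$-rank.  A second, longer argument deals with $\rk$.  It rests on
Lucchini's description~\cite{Lu97} of the groups whose rank exceeds
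all their $p$-ranks.  We keep the idea of adjoining roots, but use a
minimal supplement in place of chosen generators.  The argument then
applies to arbitrary subgroups, and both cases follow from one
elementary statement about iterated Frattini subgroups.

\begin{teor} \label{thm:abelian}
  If $A$ is an abelian normal subgroup of a finite group $G$ and
  $\dd(A) \le r$, then $\rk(G) = \rk\!\big(G/\Phi^r(A)\big)$.
\end{teor}

Next, one has to certify that a definable subgroup is pronilpotent.
In \cite[Section~3]{CoKl24} the Sylow subgroups are interpreted for
this purpose modulo the centre, with the help of parameters.  A
recursion along the Frattini series then leads to a subgroup with
powerful Sylow subgroups.  We replace both constructions by the single
axiom that every commutator is an $m$th power.  An axiom of this shape
is used in~\cite{CoKl24} to express powerfulness in a group already
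known to be pronilpotent.  The new observation is that, for a suitable
$m = m(\pi)$, it also forces pronilpotency.

Finally, the dimension formula \cite[Theorem~1.4]{CoKl24} is derived
there from a theorem of H\'ethelyi and L\'evai~\cite{HeLe03} and the
structure of the torsion subgroup.  We obtain the formula we need
directly, by lifting solutions of $x^p=1$ along the $p$-power series.
This count is close in spirit to the short proofs of the
H\'ethelyi--L\'evai theorem by Fern\'andez-Alcober~\cite{Fe07} and
Mazur~\cite{Ma07}.

\begin{rem}
  The classification of finite simple groups enters only through the
  following consequence, which is also used in~\cite{CoKl24}: for
  finite $\pi$ there are only finitely many isomorphism types of
  finite simple $\pi$-groups \cite[Remark following Lemma~2]{Ma94}.
  No result of~\cite{CoKl24} is assumed.
\end{rem}

\begin{org-not}
  Section~\ref{sec:quotient} contains the proof of
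  Theorem~\ref{thm:abelian} and its profinite corollary.
  Theorem~\ref{thm:bounds} is proved for $\rk$ and $\rk_p$ in
  Section~\ref{sec:rank}, and for $\dim_p$ in
  Section~\ref{sec:dimension}.

  The finite set $\pi$ is fixed throughout, and $q$ is the product of
  its members.  For a subset $X$ of a group we put
  $X^{\{e\}} = \{x^e \mid x \in X\}$.  For a profinite group $G$, the
  closed subgroup generated by $G^{\{e\}}$ is denoted by~$G^e$;
  commutator subgroups are likewise closed.  A pro-$p$ group $P$ is
  \emph{powerful} if $[P,P] \subseteq P^{2p}$.  As in~\cite{NiSeTe21},
  a pro-$\pi$ group is \emph{semi-powerful} if it is pronilpotent and
  its Sylow subgroups are powerful.
\end{org-not}

\section{Reading off the rank from a bounded quotient}
\label{sec:quotient}

We first list what we need about a finitely generated powerful pro-$p$
group $P$ and its subgroups $P_i = P^{p^i}$, $i \ge 0$; see
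\cite[Proposition~1.16, Theorems~3.6 and~3.8,
Section~4.1]{DiDSMaSe99}.
\begin{enumerate}
\item[(P1)] $P_i = P^{\{p^i\}}$ and $P_{i+1} = \Phi(P_i)$.  The $P_i$
  form a base of open neighbourhoods of~$1$, and $x \mapsto x^p$
  induces epimorphisms $P_i/P_{i+1} \to P_{i+1}/P_{i+2}$.
\item[(P2)] $[P_i,P_j] \subseteq P_{i+j+1}$.  If $p=2$, then
  $[P_i,P] \subseteq P_{i+2}$.
\item[(P3)] $\rk(P) = \dd(P)$, and
  $\lvert P_i : P_{i+1} \rvert = p^{\dim P}$ for all large~$i$.
\end{enumerate}
A power map with exponent prime to $p$ is bijective on every pro-$p$
group.  Hence (P1), applied to each Sylow subgroup, shows that a
semi-powerful group $F$ with $\dd(F) \le r$ satisfies
\begin{equation} \label{equ:powers}
  F^e = F^{\{e\}} \quad \text{and} \quad
  \lvert F : F^e \rvert \le e^r \qquad \text{for all $e \in \N$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
  Let $H \le G$ be maximal subject to $\dd(H) = \rk(G)$.  Factoring
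  out a normal subgroup contained in $\Phi(H)$ does not
  change~$\dd(H)$, so it suffices to show that
  $\Phi^r(A) \subseteq \Phi(H)$.  We may treat the Sylow subgroups of
  $A$ one at a time.  Thus let $A$ be a $p$-group, so that
  $\Phi^r(A) = A^{p^r}$.

  As $H \cap A$ is normal in $H$, we have
  $\Phi(H \cap A) \subseteq \Phi(H)$.  The image of $H \cap A$ in
  $H/\Phi(H)$ therefore has order at most~$p^r$, and the images of the
  $r+2$ nested groups $H \cap A^{p^i}$, $0 \le i \le r+1$, cannot all
  be different.  So for some $i \le r$ the group $B = A^{p^i}$
  satisfies
  \begin{equation} \label{equ:plateau}
    H \cap B \subseteq (H \cap B^p) \, \Phi(H).
  \end{equation}
  We show that $B \subseteq \Phi(H)$.

  Choose $L \le H$ minimal subject to $H = L(H \cap B)$, and put
  $D = L \cap B$.  Since $B$ is abelian, $D$ is normal in~$H$.
  Moreover $D \subseteq \Phi(H)$: otherwise $H = MD$ for some maximal
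  subgroup $M$ of $H$, so that $L = (L \cap M)D$ and $L$ could be
  replaced by the smaller group $L \cap M$.

  The subgroup $C = \{ c \in B \mid c^p \in H \}$ is normalized by $H$
  and contains $H \cap B$; hence $LC$ is a group containing~$H$.  As
  $B$ is abelian, $(l,c) \mapsto l c^p D$ is a homomorphism
  $L \ltimes C \to H/D$.  It is trivial on the pairs $(x,x^{-1})$ with
  $x \in L \cap C \subseteq D$, and so it induces a homomorphism
  \[
    LC \to H/D, \qquad lc \mapsto l c^p D.
  \]
  This map is onto, because $C^p = H \cap B^p$ and
  $H = L(H \cap B^p)$ by~\eqref{equ:plateau}.  Hence
  $\dd(LC) \ge \dd(H/D) = \dd(H)$, and the maximality of $H$ gives
  $C \subseteq H$.

  In other words, $B/(H \cap B)$ has no element of order~$p$.  Thus
  $B \trianglelefteq H$ and $B^p = \Phi(B) \subseteq \Phi(H)$.  Now
  \eqref{equ:plateau} yields $B \subseteq \Phi(H)$.
\end{proof}

\begin{cor} \label{cor:quotient}
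  Let $F$ be a semi-powerful open normal subgroup of a pro-$\pi$ group
  $G$, with $\dd(F) \le r$, and put $N = F^{q^{2r}}$.  Then
  \[
    \rk(G) = \rk(G/N) \qquad \text{and} \qquad
    \rk_p(G) = \rk_p(G/N) \quad \text{for $p \in \pi$.}
  \]
\end{cor}

\begin{proof}
  Write $F_j = F^{q^j}$.  For $j \ge 2r$, (P2) gives
  $[F_{j-r},F_{j-r}] \subseteq F_{2(j-r)+1} \subseteq F_{j+1}$.  So
  $A = F_{j-r}/F_{j+1}$ is an abelian normal subgroup of $G/F_{j+1}$,
  with $\dd(A) \le r$ by (P3) and $\Phi^r(A) = F_j/F_{j+1}$ by~(P1).
  Theorem~\ref{thm:abelian} shows that $\rk(G/F_{j+1}) = \rk(G/F_j)$.
  As $\rk(G) = \sup_j \rk(G/F_j)$, the first equality follows.

  For the second, apply the first to a Sylow pro-$p$ subgroup $P$ of
  $G$ and its subgroup $P \cap F$.  The latter is the Sylow pro-$p$
  subgroup of $F$, so $(P \cap F)^{q^{2r}} = P \cap N$.
\end{proof}

\section{Axiomatizing the rank} \label{sec:rank}

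Fix a positive common multiple $m$ of $2q$ and of the finitely many
numbers $\lvert \Aut(S) \rvert$, where $S$ is a non-abelian finite
simple $\pi$-group.  Note that every finite simple $\pi$-group has
order at most~$m$.  Our basic axiom is
\[
  \mu \colon \qquad \forall x,y \; \exists z : \; [x,y] = z^m.
\]

\begin{prop} \label{prop:nilpotent}
  Every pro-$\pi$ group $F$ with $F \models \mu$ is semi-powerful.
\end{prop}

\begin{proof}
  The sentence $\mu$ passes to quotients.  If $F$ is pronilpotent, its
  Sylow subgroups are quotients of $F$, and they are powerful because
  $2q$ divides~$m$.  So it is enough to show that finite $\pi$-groups
  satisfying $\mu$ are nilpotent.  Let $F$ be a counterexample of
  least order and $V$ a minimal normal subgroup of~$F$.

  Suppose that $V$ is a direct product of non-abelian simple groups.
  In one of the factors, $S$ say, choose a commutator $c \ne 1$, and
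  write $c = z^m$ with $z \in F$.  Conjugation by $z$ permutes the
  factors and fixes $c$, so $z$ normalizes~$S$.  By the choice of $m$
  we get $c = z^m \in \Zent(S) = 1$, a contradiction.

  Thus $V$ is an elementary abelian $p$-group.  Let $M$ be a
  non-normal maximal subgroup of~$F$.  Since proper quotients of $F$
  are nilpotent, $M$ contains no non-trivial normal subgroup of~$F$.
  Hence $F = M \ltimes V$ and $M$ is nilpotent.  The Sylow
  $p$-subgroup $P$ of $M$ is normalized by $M$ and by
  $\Cen_V(P) \ne 1$, hence by $F$, and so $P = 1$.  Therefore $F$ has
  no element of order~$p^2$, and no non-trivial element of $V$ is a
  $p$th power.  As $p$ divides $m$, the axiom $\mu$ forces
  $[V,F] = 1$.  But $F/V$ is nilpotent, so $F$ is nilpotent, again a
  contradiction.
\end{proof}

From now on $r \in \N$ is fixed.  We put
\[
  c = m^{2r}, \qquad n = c!, \qquad k = n^{n^r + r},
\]
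and we associate with every pro-$\pi$ group $G$ the subset
\[
  F_G = \{ g_1^{\,n} \cdots g_k^{\,n} \mid g_1, \ldots, g_k \in G \}.
\]
The next proof combines the use of chief factors and power subgroups
in \cite[Section~3]{CoKl24} with a standard way of producing powerful
subgroups; compare \cite[Proposition~2.12]{DiDSMaSe99}.

\begin{prop} \label{prop:subgroup}
  If $G$ is a pro-$\pi$ group with $\rk(G) \le r$, then $F_G$ is an
  open normal subgroup of index at most $k$, and $F_G \models \mu$.
\end{prop}

\begin{proof}
  There are at most $n^r$ continuous homomorphisms $G \to \Sym(c)$.
  The intersection $K$ of their kernels has index at most $n^{n^r}$
  and contains~$G^{\{n\}}$.  It also centralizes every section $X/Y$
  of order at most $c$ with $X,Y \trianglelefteq_\mathrm{c} G$.  A
  chief factor of a finite continuous quotient of $G$ is a direct
  power $S^l$ of a simple group.  It contains $C_p^{\,l}$ for some
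  prime $p$, so $l \le r$ and its order is at most~$m^r$.  Thus $K$
  centralizes all these chief factors, and $K$ is pronilpotent.

  We claim that every $X \trianglelefteq_\mathrm{c} G$ with
  $X \subseteq K$ is semi-powerful and satisfies~$\mu$.  Put
  $Y = [[X,X],X] X^m$.  Then $X/Y$ is metabelian, of exponent dividing
  $m$ and of rank at most $r$, so $\lvert X/Y \rvert \le m^{2r} = c$.
  Hence $X$ centralizes $X/Y$, that is, $[X,X] \subseteq Y$.  The
  second and third terms of the lower central series of the
  pronilpotent group $X/X^m$ thus coincide, and so they are trivial.
  This gives $[X,X] \subseteq X^m$.  Hence $X$ is semi-powerful, and
  $X \models \mu$ by~\eqref{equ:powers}.

  By the claim and~\eqref{equ:powers}, the open normal subgroup
  $W = K^n$ consists of $n$th powers and has index at most $k$ in~$G$.
  Let $E$ be the abstract subgroup generated by~$G^{\{n\}}$; it is
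  normal, and $W \subseteq E \subseteq K$.  Since
  $\lvert E/W \rvert \le k$, every element of $E$ is a product of at
  most $k-1$ elements of $G^{\{n\}}$ and one element of
  $W \subseteq G^{\{n\}}$.  Thus $F_G = E$, and the claim applies to
  this group.
\end{proof}

In the sentences below, `$x \in F$' and `$x \in F^{\{e\}}$' abbreviate
the evident existential formulas defining $F_G$ and $F_G^{\{e\}}$
in~$G$.  We count as $\forall\exists$ any sentence that is logically
equivalent to one of this form.  This includes
$\forall \underline{x} : (\varphi \to \psi)$ for existential $\varphi$
and $\psi$, and it is preserved by finite conjunctions and
disjunctions.

\begin{proof}[Proof of Theorem~\ref{thm:bounds} for $\rk$ and $\rk_p$]
  For $p \in \pi$ and $t \ge 0$ consider the
  $\forall\exists$-sentences
  \begin{align*}
    \alpha_1 \colon \quad
    & \forall x,y \in F : \; xy \in F \,\land\, [x,y] \in F^{\{m\}}, \\
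    \alpha_2 \colon \quad
    & \forall x_0, \ldots, x_k : \;
      \bigvee\nolimits_{i<j} x_i^{-1} x_j \in F, \\
    \beta_{p,t} \colon \quad
    & \forall x_0, \ldots, x_{p^t} \in F : \;
      \bigvee\nolimits_{i<j} x_i^{-1} x_j \in F^{\{p\}},
  \end{align*}
  and let $\alpha$ be the conjunction of $\alpha_1$, $\alpha_2$ and
  all $\beta_{p,r}$, $p \in \pi$.

  In any pro-$\pi$ group $G$ the set $F = F_G$ is compact, contains
  $1$ and is invariant under inversion and conjugation.  So
  $\alpha_1 \land \alpha_2$ says precisely that $F$ is an open normal
  subgroup of index at most $k$ which satisfies~$\mu$.  In that case
  $F$ is semi-powerful by Proposition~\ref{prop:nilpotent}.  Its Sylow
  pro-$p$ subgroup $P$ then satisfies $P/\Phi(P) \cong F/F^p$, and
  $F^p = F^{\{p\}}$ if $\dd(P)$ is finite.  Consequently,
  \begin{equation} \label{equ:beta}
    G \models \beta_{p,t} \quad \Longleftrightarrow \quad \dd(P) \le t.
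  \end{equation}

  In view of Proposition~\ref{prop:subgroup}, every pro-$\pi$ group of
  rank at most $r$ satisfies~$\alpha$.  Conversely, let $G$ be any
  pro-$\pi$ group satisfying~$\alpha$.  Then $\dd(F) \le r$.
  By~\eqref{equ:powers}, the set $N = F^{\{q^{2r}\}}$ is an open
  normal subgroup of $G$ of index at most $k q^{2r^2}$.  By
  Corollary~\ref{cor:quotient}, $\iota(G) = \iota(G/N)$ for
  $\iota = \rk$ and for $\iota = \rk_p$.

  For a non-trivial finite group $B$, the $\forall\exists$-sentence
  \[
    \forall (x_a)_{a \in B} : \;
    \Big( \bigwedge\nolimits_{a,b \in B} x_a x_b x_{ab}^{-1} \in N \Big)
    \to \Big( \bigvee\nolimits_{a \ne 1} x_a \in N \Big)
  \]
  says that $B$ does not embed into~$G/N$.  Let $\delta_{\iota,s}$ be
  the conjunction of these sentences over the finitely many
  isomorphism types of groups $B$ with
  $\lvert B \rvert \le k q^{2r^2}$ and $\iota(B) > s$.  As $\iota$
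  does not increase on passing to subgroups, $\delta_{\iota,s}$ holds
  in $G$ if and only if $\iota(G/N) \le s$.  We can therefore take
  \[
    \lambda_{\iota,s} = \alpha \land \delta_{\rk,r} \land
    \delta_{\iota,s}. \qedhere
  \]
\end{proof}

\section{Axiomatizing the dimension} \label{sec:dimension}

The following formula is due to Conte and Klopsch
\cite[Theorem~1.4]{CoKl24} and, for finite groups, to H\'ethelyi and
L\'evai~\cite{HeLe03}.  We prove it from (P1)--(P3).

\begin{prop} \label{prop:count}
  In a finitely generated powerful pro-$p$ group $P$, the equation
  $x^p = 1$ has exactly $p^{\dd(P) - \dim P}$ solutions.
\end{prop}

\begin{proof}
  Write $P_i = P^{p^i}$ and $\lvert P_i : P_{i+1} \rvert = p^{e_i}$.
  Let $x \in P$ and $y \in P_i$.  By (P2), the commutator $[y,x]$ is
  central of order dividing $p$ modulo $P_{i+2}$, and it is trivial
  modulo $P_{i+2}$ if $p=2$.  Hence
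  \begin{equation} \label{equ:additive}
    (xy)^p \equiv x^p y^p [y,x]^{p(p-1)/2} \equiv x^p y^p
    \pmod{P_{i+2}}.
  \end{equation}
  In particular, $x^p P_{i+1}$ depends only on $xP_i$.  The solution
  set of $x^p=1$ is the inverse limit of the sets
  \[
    S_i = \{ xP_i \in P/P_i \mid x^p \in P_{i+1} \}, \qquad i \ge 0.
  \]

  Let $xP_i \in S_i$.  By~\eqref{equ:additive}, a lift $xyP_{i+1}$
  with $y \in P_i$ lies in $S_{i+1}$ exactly when $yP_{i+1}$ is sent
  to $x^{-p}P_{i+2}$ by the epimorphism
  $P_i/P_{i+1} \to P_{i+1}/P_{i+2}$ of~(P1).  So every fibre of
  $S_{i+1} \to S_i$ has $p^{e_i - e_{i+1}}$ elements.  As
  $\lvert S_0 \rvert = 1$, we obtain
  $\lvert S_i \rvert = p^{e_0 - e_i}$.  Now $e_0 = \dd(P)$, and for
  all large $i$ we have $e_i = \dim P$, so that $S_{i+1} \to S_i$ is
  bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds} for $\dim_p$]
  Let $\omega_{p,t}$ be the existential sentence stating that there
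  are $p^t$ distinct elements $x \in F$ with $x^p = 1$.

  Let $G$ be a pro-$\pi$ group with $\rk(G) \le r$, and let $P$ be the
  Sylow pro-$p$ subgroup of the semi-powerful open subgroup $F = F_G$.
  Then $\dim_p(G) = \dim P$, and all solutions of $x^p=1$ in $F$ lie
  in~$P$.  By Proposition~\ref{prop:count}, $\omega_{p,t}$ holds in
  $G$ if and only if $\dim P + t \le \dd(P)$.  By~\eqref{equ:beta},
  $\beta_{p,s+t}$ holds if and only if $\dd(P) \le s+t$.  These two
  inequalities imply $\dim P \le s$.  Conversely, if $\dim P \le s$,
  both hold for $t = \dd(P) - \dim P \in \{0,\ldots,r\}$.  Hence the
  $\forall\exists$-sentence
  \[
    \lambda_{\dim_p,s} = \lambda_{\rk,r} \land
    \bigvee\nolimits_{t=0}^{r} \big( \omega_{p,t} \land \beta_{p,s+t} \big)
  \]
  is as required.
\end{proof}

\end{document}
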